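# A short proof of Chan's theorem on hyperimaginaries and exact completions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan characterised elimination of hyperimaginaries by the exactness of a pro-completion, and identified the heq construction with an exact completion. We prove his whole theorem from the definitions and compactness. The argument takes place in categories of sets, where exactness says that every equivalence relation is the kernel of a map. We also determine which theories satisfy Chan's elimination condition, which concerns partial types, and prove the corresponding theorem for complete types.

## 1. Introduction

Let $T$ be a consistent complete first-order theory with monster model $\mathcal U$. The following is the main theorem of [Ch]. We use the definitions of that paper, recalled in §2.

**Theorem A (Chan).**

1. $T$ eliminates imaginaries if and only if $\mathrm{def}(T)$ is exact.
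2. $T$ eliminates hyperimaginaries if and only if $\mathrm{Pro}(\mathrm{def}(T)_{ex/reg})$ is exact.
3. $T$ eliminates imaginaries and hyperimaginaries if and only if $\mathrm{Pro}(\mathrm{def}(T))$ is exact.
4. There are equivalences of categories
$$\mathrm{def}(T^{eq})\simeq \mathrm{def}(T)_{ex/reg},\qquad \mathrm{tpdef}(\mathcal U^{heq})\simeq \mathrm{Pro}(\mathrm{def}(T))_{ex/reg}.$$

**Previous work.** The statements about imaginaries go back, in the language of pretoposes, to Makkai and Reyes [MR]; see also [Ha]. The only proof of the whole theorem that I know is Chan's.

For (2) and (3), Chan works with pro-objects. He uses Barr's theorem on regularity of pro-completions [Ba], uniform approximation of diagrams, and a description of regular epimorphisms as cofiltered limits. He also proves separately that elimination of hyperimaginaries passes from $T$ to $T^{eq}$. For each equivalence in (4), he starts from exactness of the target, obtains a functor from a universal property, and checks that it is full, faithful and essentially surjective. He imports model-theoretic lemmas from [Ka], [DK] and [HKP].

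**What is new.** The contribution is a shorter and more elementary proof.

* We replace pro-objects by sets at the outset. Barr's theorem, uniform approximation and the analysis of cofiltered limits of epimorphisms are then unnecessary.
* We descend a *map* along a surjection, instead of descending a family of equivalence relations. This replaces the transfer from $T$ to $T^{eq}$ by a two-line observation.
* One lemma gives both equivalences in (4). It does not require exactness of the target.

No result from the literature is used beyond basic model theory and the standard constructions of the two completions. Several ingredients are known, and we prove them in the form needed. Lemma 2 is a concrete version of the usual recognition principle for exact completions (compare [BM, §5]). Lemmas 3 and 4 are essentially due to Kamensky [Ka]. The lifting of formulas and the description of quotient maps in §5.5 come from [DK, §10], and the reduction to countable tuples comes from [HKP].

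Section 6 is not needed for Theorem A. It shows that Chan's elimination condition holds only when every sort is a singleton, and that our proof also characterises the usual, weaker condition.

## 2. Definitions

The language $L$ may be many-sorted. As usual, sorts are nonempty; discarding empty sorts changes none of our categories up to equivalence. Fix $\kappa>|T|\geq\aleph_0$ such that $\mathcal U$ is $\kappa$-saturated. *Small* means of size less than $\kappa$. Definability is without parameters unless stated otherwise. We write $\ker f=\{(x,y):f(x)=f(y)\}$.

The category $\mathrm{def}(T)$ consists of the definable subsets of finite products of sorts and the definable functions. A *type-definable* set in a structure $\mathcal M$ is a subset of a small product of sorts defined by a set of formulas. These sets, and the functions with type-definable graph, form $\mathrm{tpdef}(\mathcal M)$.

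A definable or type-definable equivalence relation $E$ on a subset of a product $P$ extends to one on $P$, namely $E\cup\Delta_P$. We use this to assume that equivalence relations are defined on whole products when convenient.

**Elimination.** $T$ *eliminates imaginaries* (EI) if every definable equivalence relation is the kernel of a definable function.

Call a type-definable equivalence relation $E$ on a type-definable set $X$ *eliminable* if there are definable equivalence relations $E_i$, on finite subtuples $x_i$, such that
$$xEy\iff x_iE_iy_i\text{ for all }i\qquad(x,y\in X).$$
The family can be taken small, since the set of available formulas is small. $T$ *eliminates hyperimaginaries* (EH) if every such $E$ is eliminable. As in [Ch, Definitions 3.1 and 4.1], the type defining $X$ need not be complete.

**Expansions.** The sorts of $\mathcal U$ are called *real*. The structure $\mathcal U^{eq}$, with theory $T^{eq}$, adds a sort $P/E$ and the quotient map $\pi_E$ for each definable equivalence relation $E$ on a finite product $P$ of real sorts.

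The structure $\mathcal U^{heq}$ adds a sort $P/E$ for each type-definable equivalence relation $E$ on a product $P$ of at most $|T|$ real sorts. Here $\pi_E$ is not in the language. Instead, for each $L$-formula $\varphi(x,y)$ with $y$ ranging over $P$, there is a predicate
$$R_\varphi=\{(a,\pi_E(b)):\mathcal U\models\varphi(a,b)\}.$$
Only *positive* formulas are used in $\mathcal U^{heq}$. They are built by $\wedge,\vee,\exists$ from $L$-formulas, equalities and the $R_\varphi$. (Allowing several hyperimaginary arguments in $R_\varphi$ does not affect the proof.)

**Categories.** A category is *regular* if it has finite limits and coequalisers of kernel pairs, and its regular epimorphisms are stable under pullback. It is *exact* if, moreover, every equivalence relation is *effective*, that is, a kernel pair.

The objects of $\mathrm{Pro}(\mathcal C)$ are the small cofiltered diagrams in $\mathcal C$, with
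$$\mathrm{Hom}((X_i),(Y_j))=\lim_j\operatorname{colim}_i\mathrm{Hom}(X_i,Y_j).$$

For regular $\mathcal C$, the objects of $\mathcal C_{ex/reg}$ are the pairs $(X,D)$ with $D$ an equivalence relation on $X$ [CV]. A morphism $(X,D)\to(Y,E)$ is a relation $R$ from $X$ to $Y$ with
$$RD=R=ER,\qquad D\le R^\circ R,\qquad RR^\circ\le E. \tag{$*$}$$
Here $R^\circ$ is the converse of $R$. Morphisms compose as relations.

## 3. Categories of sets

A *system* consists of a collection of sets, called *spaces*, and a collection of *admissible* subsets of each space. We require that:

* spaces are closed under finite products;
* every relation defined from admissible ones by $\top,=,\wedge,\exists$, with variables ranging over spaces, is admissible.

We regard a system as a category. Its objects are the admissible sets, and its morphisms are the functions with admissible graph. For example, $\mathrm{def}(T)$ is a system.

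**Descent.** Let $q:X'\to X$ be a surjective morphism in a system.

* **(D1)** A function $g:X\to Y$ between objects is a morphism if $gq$ is. Indeed, its graph is defined by $\exists x'\,(q(x')=x\wedge (gq)(x')=y)$.
* **(D2)** If the pullback $q^{-1}E$ of an equivalence relation $E$ on $X$ is the kernel of a morphism $f$, then $E$ is also the kernel of a morphism. Indeed, $f$ is constant on the fibres of $q$, so $f=gq$ with $\ker g=E$, and (D1) applies.

**Lemma 1.** *A system is a regular category. Its finite limits and images are computed as in sets, and its subobjects are the admissible subsets. Hence it is exact if and only if every admissible equivalence relation is the kernel of a morphism.*

*Proof.* The set-theoretic products and equalisers, and the maps they induce, are admissible. This gives finite limits. By (D1), a surjective morphism is the coequaliser of its kernel pair, and a bijective morphism is invertible.

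Factor a morphism $f$ as $X\to f(X)\subseteq Y$. The first factor is the coequaliser of the kernel pair of $f$. If $f$ is a regular epimorphism, then $f$ is also such a coequaliser, so $f(X)=Y$. Thus the regular epimorphisms are the surjections, which are stable under pullback. If $f$ is monic, its kernel is the diagonal, so the first factor is invertible. Thus subobjects are admissible subsets. ∎

**Lemma 2.** *Let $\mathcal C$ and $\mathcal D$ be systems such that every space of $\mathcal C$ is a space of $\mathcal D$. Suppose that:*

* **(a)** *the two systems have the same admissible subsets of each space of $\mathcal C$;*
* **(b)** *each space of $\mathcal D$ is the image of a space of $\mathcal C$ under a morphism of $\mathcal D$;*
* **(c)** *each equivalence relation in $\mathcal C$ is the kernel of a morphism of $\mathcal D$.*

*Then $\mathcal C_{ex/reg}\simeq\mathcal D$.*

*Proof.* For each $(X,D)$ in $\mathcal C_{ex/reg}$, use (c) to choose a surjective morphism $X\to X/D$ in $\mathcal D$ with kernel $D$.

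Consider $(*)$ for a subset $R\subseteq X\times Y$. The first condition says that $R$ is the preimage of a unique relation $f\subseteq X/D\times Y/E$. The second then says that $f$ is total, and the third that $f$ is single-valued. Since $R$ is the preimage of $f$ and $f$ is the image of $R$, (a) shows that $R$ is admissible in $\mathcal C$ exactly when $f$ is admissible in $\mathcal D$. The correspondence $R\leftrightarrow f$ respects identities and composition, because the quotient maps are surjective. So $(X,D)\mapsto X/D$ is a fully faithful functor.

Given an object $Z\subseteq P$ of $\mathcal D$, choose $\pi:\widetilde P\to P$ as in (b). By (a), both $X=\pi^{-1}Z$ and $D=\ker(\pi|_X)$ lie in $\mathcal C$. By (D1), $X/D\cong Z$. ∎

## 4. Type-definable sets

We use compactness in the following form.

**(C)** Let $p$ be a function on a small product $P$ of real sorts, with each fibre type-definable over a small set of parameters. For every downward directed family of type-definable sets $Z_k\subseteq P$,
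$$p\Big(\bigcap_k Z_k\Big)=\bigcap_k p(Z_k).$$

Indeed, by saturation, a fibre that meets every $Z_k$ meets their intersection.

A type-definable set is a directed intersection of sets defined by single formulas. So (C) shows that type-definable sets are closed under projections. They are also closed under arbitrary intersections and finite unions. In particular, $\mathrm{tpdef}(\mathcal U)$ is a system. A function into a small product is a morphism exactly when its coordinates are.

**Lemma 3.** *Let $f:X\to Y$ be a morphism of $\mathrm{tpdef}(\mathcal U)$ with $Y\in\mathrm{def}(T)$. Then $f(x)=g(x_0)$ for some finite subtuple $x_0$ and some definable partial function $g$ with values in $Y$.*

*Proof.* Let $\Phi(x,y)$ define the graph of $f$ and be closed under conjunction. Then $\Phi(x,y)\cup\Phi(x,y')$ implies $y=y'\in Y$. By compactness, so does $\varphi(x,y)\wedge\varphi(x,y')$ for a single $\varphi\in\Phi$. This $\varphi$ defines $g$. ∎

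**Lemma 4.** $\mathrm{Pro}(\mathrm{def}(T))\simeq\mathrm{tpdef}(\mathcal U)$.

*Proof.* Send a diagram $(X_i)$ to its limit in $\mathrm{tpdef}(\mathcal U)$. This is the set $X\subseteq\prod_i X_i$ of compatible families, with projections $p_i$. The functor is essentially surjective: a type-definable set is the limit of the definable sets containing its projections to finitely many coordinates, with the coordinate projections between these sets as transition maps.

Since $\mathrm{Hom}(X,-)$ preserves limits, it remains to show that
$$\operatorname{colim}_i\mathrm{Hom}_{\mathrm{def}(T)}(X_i,Y)\longrightarrow\mathrm{Hom}_{\mathrm{tpdef}(\mathcal U)}(X,Y)$$
is bijective for $Y\in\mathrm{def}(T)$. We use the following fact.

> If $W$ is definable and $p_i(X)\subseteq W\subseteq X_i$, then some transition map $X_j\to X_i$ has image in $W$.

By compactness, finitely many of the conditions defining $X$ imply $x_i\in W$. Take a cone, with vertex $j$, over $i$ and the indices and arrows occurring in these conditions. The images of any point of $X_j$ satisfy the conditions, which proves the fact.

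For injectivity, represent two elements of the colimit on a common $X_i$. If they agree on $X$, apply the fact to their equaliser.

For surjectivity, Lemma 3 writes a morphism $X\to Y$ as a definable function of finitely many components. By cofilteredness, these components are definable functions of a single one. So the morphism is $gp_i$, where $g:W\to Y$ is definable and $p_i(X)\subseteq W\subseteq X_i$. Apply the fact to $W$. ∎

## 5. Proof of Theorem A

For a small product $P$ of sorts of $\mathcal U^{eq}$ or $\mathcal U^{heq}$, let $\pi:\widetilde P\to P$ be the product of the quotient maps, with the identity on real sorts. Then $\widetilde P$ is a small product of real sorts. The *lift* of $Z\subseteq P$ is $\widetilde Z=\pi^{-1}Z$. Since the quotient maps are surjective, lifting commutes with projections, as well as with complements, unions and intersections. A set of real tuples is its own lift.

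### 5.1. Part (1)

This is Lemma 1 for the system $\mathrm{def}(T)$.

### 5.2. The first equivalence in (4)

The lift of a definable set in $\mathcal U^{eq}$ is $L$-definable. This follows by induction on unnested formulas: the new atomic formulas are $y=y'$ in a sort $P/E$ and $\pi_E(x)=y$, and both lift to $E$.

This gives (a) of Lemma 2 for $\mathrm{def}(T)$ and $\mathrm{def}(T^{eq})$. The maps $\pi$ give (b), and the maps $\pi_E$ give (c). Hence $\mathrm{def}(T)_{ex/reg}\simeq\mathrm{def}(T^{eq})$.

### 5.3. Part (2)

Lifting types and their parameters shows that $\mathcal U^{eq}$ is $\kappa$-saturated, and $|T^{eq}|=|T|$. So §4 applies to $\mathcal U^{eq}$, and
$$\mathrm{Pro}(\mathrm{def}(T)_{ex/reg})\simeq\mathrm{Pro}(\mathrm{def}(T^{eq}))\simeq\mathrm{tpdef}(\mathcal U^{eq}).$$

**Claim.** *A type-definable equivalence relation $E$ on a set of real tuples is eliminable if and only if it is effective in $\mathrm{tpdef}(\mathcal U^{eq})$.*

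If the relations $E_i$ eliminate $E$, then $E$ is the kernel of $x\mapsto(\pi_{E_i}(x_i))_i$. Conversely, let $E=\ker f$. By Lemma 3, the coordinates of $f$ have the form $g_i(x_i)$ with $g_i$ definable in $\mathcal U^{eq}$. The relations $\ker g_i$ are on real tuples, so they are $L$-definable, and they eliminate $E$. This proves the claim.

Thus exactness implies EH. Conversely, assume EH and let $E$ be any equivalence relation in $\mathrm{tpdef}(\mathcal U^{eq})$. Its lift is effective by the claim, so $E$ is effective by (D2).

### 5.4. Part (3)

By Lemma 4 we may work in $\mathrm{tpdef}(\mathcal U)$. Assume EH and EI. Any equivalence relation $E$ is eliminated by some $E_i$, and $E_i=\ker g_i$ for $L$-definable functions $g_i$. So $E$ is the kernel of $x\mapsto(g_i(x_i))_i$.

Conversely, suppose $\mathrm{tpdef}(\mathcal U)$ is exact. A kernel in this category remains a kernel in $\mathrm{tpdef}(\mathcal U^{eq})$, so the claim gives EH. For EI we argue as in [Ch, Proposition 4.3]. Let $E$ be a definable equivalence relation on a finite product of sorts, and write $E=\ker f$. The coordinates of $f$ are definable by Lemma 3. By compactness, finitely many of them already have joint kernel $E$.

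### 5.5. The second equivalence in (4)

By Lemma 4, it suffices to apply Lemma 2 to $\mathcal C=\mathrm{tpdef}(\mathcal U)$ and $\mathcal D=\mathrm{tpdef}(\mathcal U^{heq})$.

*Condition (a).* Equality in $P/E$ lifts to $E$, and $R_\varphi$ lifts to $\exists y'\,(\varphi(x,y')\wedge y'Ey)$. By the closure properties in §4, the lift of every type-definable set is therefore type-definable in $\mathcal U$. This gives (a).

*$\mathcal D$ is a system.* Only closure under a projection $\mathrm{pr}$ needs proof. Write a type-definable set as a directed intersection $Z=\bigcap_k Z_k$ of sets defined by single positive formulas. Each fibre of $\mathrm{pr}\circ\pi$ is type-definable over a tuple of representatives. Applying (C) to this map and the lifts $\widetilde Z_k$ gives
$$\mathrm{pr}(Z)=\bigcap_k\mathrm{pr}(Z_k).$$
Each $\mathrm{pr}(Z_k)$ is defined by a positive formula.

*Condition (b).* For a sort $P/E$, apply (C) to $\mathrm{id}\times\pi_E$ and the $L$-formulas $\varphi(x,y)$ implied by $xEy$. This gives
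$$\operatorname{graph}(\pi_E)=(\mathrm{id}\times\pi_E)(E)=\bigcap_\varphi R_\varphi .$$
So each $\pi_E$ is a morphism, and hence so is each $\pi$.

*Condition (c).* Let $E$ be a type-definable equivalence relation on a small product of real sorts. Let $\Phi$ be the small set of $L$-formulas implied by $xEy$. For each $\varphi\in\Phi$, compactness gives $\varphi_0=\varphi,\varphi_1,\varphi_2,\ldots$ in $\Phi$ with
$$\varphi_{n+1}(x,z)\wedge\varphi_{n+1}(y,z)\ \to\ \varphi_n(x,y).$$
The relation $E_\varphi=\bigwedge_n\varphi_n$ is reflexive and satisfies $xE_\varphi z\wedge yE_\varphi z\to xE_\varphi y$. It is therefore an equivalence relation. It involves only a countable subtuple $x_\varphi$, so its quotient is a sort of $\mathcal U^{heq}$. Finally, $E=\bigcap_\varphi E_\varphi$ is the kernel of the morphism $x\mapsto(\pi_{E_\varphi}(x_\varphi))_{\varphi\in\Phi}$.

This completes the proof of Theorem A. ∎

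## 6. Partial types and complete types

Write $\mathrm{EH}_c$ for the statement that every type-definable equivalence relation on a *complete* type is eliminable. This is the usual meaning of elimination of hyperimaginaries [Ca, Chapter 18], and it is the property that Pillay and Poizat proved for stable theories [PP].

It is classical that the restriction to complete types matters. The next theorem shows its effect on Theorem A. An *atom* is an object with exactly two subobjects.

**Theorem B.**

1. *$T$ satisfies EH if and only if every sort is a singleton. In every other case, neither $\mathrm{Pro}(\mathrm{def}(T))$ nor $\mathrm{Pro}(\mathrm{def}(T)_{ex/reg})$ is exact.*
2. *$T$ satisfies $\mathrm{EH}_c$ if and only if every equivalence relation on an atom of $\mathrm{Pro}(\mathrm{def}(T)_{ex/reg})$ is effective.*

*Proof.* (1) If all sorts are singletons, every type-definable set has at most one point, and EH is trivial.

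Suppose a sort $S$ has at least two elements. We adapt the familiar map from Cantor space onto $[0,1]$, which shows that the category of Stone spaces is not exact (compare [Ch, Example 1.1]). Let $X=\prod_{k\ge1}S^2$. Put $\varepsilon_k(x)=1$ if the entries of the $k$-th pair of $x$ differ, and $\varepsilon_k(x)=0$ otherwise. Define
$$r(x)=\sum_{k\ge1}\varepsilon_k(x)2^{-k},\qquad r_n(x)=\sum_{k=1}^n\varepsilon_k(x)2^{-k}.$$
The relation $E=\ker r$ is type-defined by the conditions $|r_n(x)-r_n(y)|\le2^{-n}$ for $n\geq1$. Each of these is a Boolean combination of equalities.

Let $F\supseteq E$ be an equivalence relation on $X$ that depends only on the first $n$ pairs. It is the pullback along $r$ of an equivalence relation on $[0,1]$. Fixing the first $n$ pairs and varying the others shows that each interval $[j2^{-n},(j+1)2^{-n}]$, for $0\le j<2^n$, lies in one class. Consecutive intervals meet, so $F=X^2$. Since $E\ne X^2$, the relation $E$ is not eliminable. The assertion about exactness follows from Theorem A.

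(2) Work in $\mathrm{tpdef}(\mathcal U^{eq})$. By Lemma 1, its atoms are the minimal nonempty type-definable sets, that is, the complete types. Complete real types remain complete in $T^{eq}$ by §5.2. So the claim in §5.3 gives the implication from right to left.

Conversely, assume $\mathrm{EH}_c$ and let $E$ be an equivalence relation on an atom $X$. Choose a complete real type $X'\subseteq\widetilde X$. Its image under $\pi$ is a nonempty subobject of $X$, so it equals $X$. The pullback of $E$ to $X'$ is effective by the claim. Hence $E$ is effective by (D2). ∎

In particular, EH cannot be replaced by $\mathrm{EH}_c$ in parts (2) and (3) of Theorem A. Consider a two-element structure with both elements named. Every function between finite powers is definable, so EI holds. Every complete type has one realisation, so $\mathrm{EH}_c$ holds. Yet neither pro-completion is exact.
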